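\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UConf}{\operatorname{UConf}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oM}{\overline{M}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\LARGE\bf The stable range for configuration spaces of graphs}\\

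{\small
\begin{quote}
\noindent {\em Abstract.}
We prove that the unordered configuration spaces of every finite graph satisfy homological stability
in the range that Segal established for open manifolds.  The homology in degree $i$, regarded as a module over
the polynomial ring on the edges, has Castelnuovo--Mumford regularity at most $2i$, whatever the graph
and whatever the coefficients.  It is generated by classes with fewer than $2i$ particles and by products of $i$ star classes.
It follows that the Betti numbers, and the multiplicities of all torsion summands, are polynomial in the number $n$ of
particles for $n\geq 2i$, and that every order of torsion that ever appears in degree $i$ appears with $2i+1$ particles.
The bound $2i$ is optimal in every degree.
\end{quote}}

\section{Introduction}
Let $G$ be a {\bf graph}, by which we mean a finite connected CW complex of dimension 1, and let $\UConf_n(G)$ be the
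space of $n$-element subsets of $G$.  We ask how many particles are needed to see all of the homology of these spaces in a
fixed degree $i$.  For a connected open manifold $X$ of dimension at least 2, the answer is $2i$: adding a particle induces an isomorphism
$H_i(\UConf_n(X))\cong H_i(\UConf_{n+1}(X))$ for $n\geq 2i$ \cite{McD,Seg}.

For a graph there is one way of adding a particle for each edge.  Fix a Noetherian commutative ring $k$, let $L_G$ be the free
$k$-module on the edges of $G$, and put $A_G := \Sym L_G$.  An, Drummond-Cole, and Knudsen \cite{ADK19,ADK20} showed that adding
particles to edges makes
$$H_i\big(\UConf_\star(G);k\big) := \bigoplus_{n\geq 0} H_i\big(\UConf_n(G);k\big)$$
into a finitely generated graded $A_G$-module.  We refer to $n$ as the {\bf weight}.  Finite generation is the form that homological
stability takes for graphs.  It is deduced from the Hilbert basis theorem in a ring that grows with $G$, so it comes with no stable range.
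We determine that range here, and find that it does not depend on $G$.

\subsection{The stable range}
Our main result bounds the weights of the generators, the relations, and all higher syzygies at once.
The definition of regularity is recalled in Section \ref{sec:reg}.

\begin{theorem}\label{main}
For every graph $G$, every natural number $i$, and every Noetherian commutative ring $k$, the $A_G$-module
$M = H_i\big(\UConf_\star(G);k\big)$ is $2i$-regular.  In particular,
$$\Tor^{A_G}_j(M,k)_n = 0\qquad\text{whenever $n>2i+j$.}$$
\end{theorem}

The case $j=0$ says that $M$ is generated in weights at most $2i$.  The cases $j\leq 1$ say that the Koszul sequence
$$\textstyle\bigwedge^2 L_G\otimes H_i\big(\UConf_{n-2}(G);k\big)\to L_G\otimes H_i\big(\UConf_{n-1}(G);k\big)\to H_i\big(\UConf_{n}(G);k\big)\to 0$$
is exact for $n\geq 2i+2$.  Thus the groups with at most $2i+1$ particles, together with the maps between them, determine all of the others.

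We can also identify the generators of the largest possible weight.  If $Y$ is the tripod, then $\UConf_2(Y)$ is homotopy equivalent to a circle,
and an embedding of $Y$ into $G$ gives a {\bf star class} in $H_1\big(\UConf_2(G);k\big)$.
An embedding of $i$ disjoint tripods gives a product of star classes in $H_i\big(\UConf_{2i}(G);k\big)$, which we call a {\bf star torus}.

\begin{theorem}\label{tori}
The $A_G$-module $H_i\big(\UConf_\star(G);k\big)$ is generated by star tori and classes of weight at most $2i-1$.
\end{theorem}

\subsection{Betti numbers and torsion}
Finite generation implies that the $i^{\text{th}}$ Betti number of $\UConf_n(G)$ is eventually polynomial in $n$.  The degree and the
leading coefficient of this polynomial are studied in \cite{ADK20,ADK22}.  We show where the polynomial behavior begins, and we do so
for the entire isomorphism type of the integral homology.  The torsion can be complicated: An has recently shown that
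elements of every finite order occur as $G$, $i$, and $n$ vary \cite{An}.

\begin{theorem}\label{numerical}
Fix a graph $G$ and a natural number $i$.
\begin{enumerate}
\item For every field $k$, the dimension of $H_i\big(\UConf_n(G);k\big)$ is given by a single polynomial in $n$ for all $n\geq 2i$.
\item For every prime power $q$, the same is true of the number of summands $\Z/q\Z$ in the primary decomposition of $H_i\big(\UConf_n(G);\Z\big)$.
\item For every $n$, the exponent of the torsion subgroup of $H_i\big(\UConf_n(G);\Z\big)$ divides that of
$H_i\big(\UConf_{2i+1}(G);\Z\big)$.  The two are equal if $n\geq 2i+1$.
\end{enumerate}
\end{theorem}

The number $2i$ is optimal in both Theorem \ref{main} and Theorem \ref{numerical}(1), for every $i\geq 1$ and every field.
Minimal generators occur in each weight from $i$ to $2i$, and there are planar graphs for which the polynomial gives
the wrong answer at $n=2i-1$ (Proposition \ref{sharp}).

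\subsection{Varying the graph}
Proudfoot and Ramos \cite{PR} took the complementary approach of fixing $i$ and $n$ and letting $G$ vary.
They proved that $G\mapsto H_i\big(\UConf_n(G);\Z\big)$ is a finitely generated contravariant functor on the category of graphs of genus
(first Betti number) $g$ and contractions, and they deduced that its torsion has exponent bounded by a constant $d_{g,i,n}$.
Because our range is independent of the graph, it removes $n$ from every statement of this kind.

Let $\mathcal{C}$ be a class of graphs.  Following Knudsen and Ramos \cite{KR}, we say that {\bf universal finite generation} holds for
$(\mathcal{C},i,n)$ if there are finitely many homology classes, on possibly disconnected graphs, whose images under topological embeddings
span $H_i\big(\UConf_n(G);\Z\big)$ for every $G\in\mathcal{C}$.

\begin{corollary}\label{families}
Fix a natural number $i$ and a class $\mathcal{C}$ of graphs.
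\begin{enumerate}
\item If universal finite generation holds for $(\mathcal{C},i,n)$ for each $n<2i$, then there are finitely many classes whose images under topological
embeddings generate the $A_G$-module $H_i\big(\UConf_\star(G);\Z\big)$ for every $G\in\mathcal{C}$.
\item An integer that annihilates the torsion of $H_i\big(\UConf_{2i+1}(G);\Z\big)$ for every $G\in\mathcal{C}$ annihilates
the torsion of $H_i\big(\UConf_{n}(G);\Z\big)$ for every $G\in\mathcal{C}$ and every $n$.
\item For each $g$, there are finitely many classes whose pullbacks along contractions generate the $A_G$-module
$H_i\big(\UConf_\star(G);\Z\big)$ for every graph $G$ of genus $g$, and the constant $d_{g,i,n}$ may be chosen independently of $n$.
\end{enumerate}
\end{corollary}

\begin{remark}
For the class of all graphs, finite generation and a torsion bound that are uniform in $n$ were derived in the first version of \cite{MPR} from a
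Noetherianity statement that later became known as the categorical graph minor conjecture; see \cite{KR} and \cite[Section 6]{AS}.
Corollary \ref{families} shows unconditionally that uniformity in $n$ follows from the corresponding statements for finitely many fixed $n$.
We do not prove those fixed-$n$ statements for the class of all graphs here.
\end{remark}

\subsection{Relationship to earlier work}
Both the results and the method have precedents.
\begin{itemize}
\item Ranges that are independent of the graph were known in cases where the homology has been described explicitly.
These include degree 1, by Ko and Park \cite{KP}, and trees, by Ramos \cite{Ram}.  An and Knudsen \cite{AK} found generators in degree 2 for planar graphs,
all of weight at most 4.  Maci\k{a}\.zek and Sawicki \cite{MS} computed several further families.
We know of no earlier bound that holds for all graphs in all degrees.
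\item Our topological input is the chain model of \cite{ADK19}, which is a tensor product of two-term complexes, one for each vertex.
We prove a regularity theorem for such tensor products (Theorem \ref{algebra}), in which the graph is replaced by an arrangement of subspaces.
Induction on hyperplane sections goes back to Mumford \cite{Mum}.  The idea of combining it with maps that become invertible
after inverting a linear form is taken from the work of Conca and Herzog \cite{CH} and of Derksen and Sidman \cite{DS} on ideals of linear subspaces.
Their bounds grow with the number of subspaces, which for us is the number of vertices.  The new point is that, in our complex, removing
a vertex lowers the homological degree (Lemma \ref{factor}).  This step of the induction can therefore be repeated at most $i$ times, however large the graph.
\end{itemize}

\section{Regularity}\label{sec:reg}
This section collects the commutative algebra that we need.  A general reference is \cite{BS}.

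\subsection{Local cohomology}
Let $k$ be a Noetherian commutative ring and $L$ a free $k$-module of finite rank.  Put $R:=\Sym L$, graded so that $L$ has weight 1,
and let $\fm\subset R$ be the ideal generated by $L$.  For a graded module $N$, we write $N(-1)$ for the module with $N(-1)_n = N_{n-1}$.
A finitely generated graded $R$-module $N$ is {\bf\boldmath{$\rho$}-regular} if
$$H^j_\fm(N)_n = 0\qquad\text{whenever $n+j>\rho$.}$$
We will use four standard facts.
\begin{itemize}
\item The module $H^0_\fm(N)$ consists of the elements that are killed by a power of $\fm$.  If this is all of $N$, we say that $N$ is
{\bf\boldmath{$\fm$}-torsion}, and then $H^j_\fm(N)=0$ for $j\geq 1$.  Hence a surjection with $\fm$-torsion kernel
induces an isomorphism on $H^j_\fm$ for $j\geq 1$.
\item Local cohomology commutes with flat extensions of $k$.
\item If $N$ is a module over a graded quotient ring of $R$, its local cohomology may be computed over either ring.
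\item If $N$ is $\rho$-regular over $R$, then $N[y]$ is $\rho$-regular over $R[y]$, because the local cohomology of $N[y]$ in degree $j$ is
$H^{j-1}_\fm(N)\otimes y^{-1}k[y^{-1}]$.
\end{itemize}
If $k$ is a field and $p_N$ is the Hilbert polynomial of $N$, we also have the Grothendieck--Serre formula \cite[Theorem 4.4.3]{BH}
\begin{equation}\label{GS}
\dim_k N_n - p_N(n) = \sum_j (-1)^j\dim_k H^j_\fm(N)_n.
\end{equation}
The next lemma is well known.  We include the argument because $k$ need not be a field.

\begin{lemma}\label{tor}
If $N$ is $\rho$-regular, then $\Tor^R_j(N,k)_n=0$ for $n>\rho+j$.
\end{lemma}

\begin{proof}
The Koszul complex $\bigwedge^\bullet L\otimes N$ computes $\Tor^R_\bullet(N,k)$.  Tensor it with the \v{C}ech complex on a basis of $L$ that computes
local cohomology.  This does not change the homology, since the Koszul complex becomes exact when any variable is inverted.
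Taking \v{C}ech cohomology first, we find that $\Tor^R_j(N,k)_n$ is filtered by subquotients of the modules
$\bigwedge^{j+q}L\otimes H^q_\fm(N)_{n-j-q}$.  These all vanish when $n-j>\rho$.
\end{proof}

\subsection{Linear forms}
An element $\ell\in L$ is {\bf filter-regular} on a finitely generated graded module $N$ if it acts injectively on $N/H^0_\fm(N)$.
In that case, the kernel of $\ell$ on $N$ is contained in $H^0_\fm(N)$.

\begin{lemma}\label{avoid}
Suppose that $k$ is local with infinite residue field $\kappa$.  Let $N_1,\ldots,N_s$ be finitely generated graded $R$-modules, and let
$L_1,\ldots,L_t$ be proper submodules of $L$.  There is an element $\ell\in L$ that is filter-regular on each $N_a$ and has nonzero
image in each $(L/L_b)\otimes\kappa$.
\end{lemma}

\begin{proof}
The associated primes of $N_a/H^0_\fm(N_a)$ are finite in number, and none of them contains $\fm$.  Each therefore meets $L$ in a proper submodule.
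By Nakayama's lemma, these submodules and the $L_b$ have proper images in $L\otimes\kappa$.  A vector space over an infinite field
is not a finite union of proper subspaces, so we may choose $\ell$ whose image avoids them all.
\end{proof}

\section{The complex of an arrangement}\label{sec:alg}
We now prove algebraic versions of Theorems \ref{main} and \ref{tori}.  Graphs do not appear in this section, because the induction passes
through complexes that do not come from graphs.

\subsection{Arrangements}
An {\bf arrangement} in $L$ consists of a finite set $V$ and, for each $v\in V$, a free $k$-module $U_v$ of finite rank with a
linear map $\partial:U_v\to L$.  We do not require these maps to be injective.  We do require that, for every subset $S\subset V$, the quotient of $L$ by
$$L_S := \sum_{v\in S}\partial U_v$$
be free.  This is automatic when $k$ is a field.

For each $v\in V$, let $K_v$ be the complex of graded $R$-modules
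$$U_v\otimes R(-1)\overset{\partial}{\longrightarrow} R,$$
placed in homological degrees 1 and 0.  The {\bf complex of the arrangement} is
$$K := \bigotimes_{v\in V}K_v,$$
with the tensor product taken over $R$.  We write $K^v$ for the complex of the arrangement obtained by omitting $v$, so that
$K\cong K_v\otimes K^v$.

\begin{theorem}\label{algebra}
Let $K$ be the complex of an arrangement.  For every $i$ and every $a\in k$, the $R$-module $aH_i(K)$ is $2i$-regular.
\end{theorem}

The main case is $a=1$.  Other values of $a$ will give us control over torsion.

\begin{remark}\label{local}
For each maximal ideal $\fp$ of $k$, the localization of $k[t]$ at $\fp k[t]$ is a Noetherian local ring with infinite residue field, and it is flat over $k$.
A $k$-module vanishes if all of its extensions to these rings vanish.  An arrangement remains an arrangement after extension of scalars,
and homology, images, and local cohomology commute with flat extensions.  In proving Theorem \ref{algebra} and Proposition \ref{top},
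we may therefore assume that $k$ is local with infinite residue field, and we will do so.
\end{remark}

\begin{remark}\label{span}
Suppose that $k$ is local and $L_V\neq L$.  Then $L_V$ is a free summand of $L$ of smaller rank, and the maps $U_v\to L_V$ form an arrangement
in $L_V$.  Indeed, $L_V/L_S$ is the kernel of a surjection of free modules, so it is free.  The complex $K$ and its homology are obtained from
those of this smaller arrangement by adjoining variables.
\end{remark}

\subsection{Multiplication by a linear form}
For $u,w\in U_v$, we define the {\bf star cycle}
$$s(u,w) := (\partial u)\,w-(\partial w)\,u.$$
It is a cycle in $K_v$ of degree 1 and weight 2.  For each $u\in U_v$, we have $R$-linear maps
$$H_i(K)\overset{\pi_v}{\longrightarrow} U_v\otimes H_{i-1}(K^v)(-1)\overset{\sigma_u}{\longrightarrow} H_i(K).$$
The map $\pi_v$ is induced by the quotient of $K$ by the subcomplex $1\otimes K^v$, and it preserves weights.
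The map $\sigma_u$ sends $w\otimes[c]$ to $[s(u,w)\otimes c]$, and it raises weights by 1.

\begin{lemma}\label{factor}
Multiplication by $\partial u$ on $H_i(K)$ is equal to $\sigma_u\circ\pi_v$.
\end{lemma}

\begin{proof}
Define an $R$-linear map $h:K\to K$ by $h(1\otimes c)=u\otimes c$ and $h(w\otimes c)=0$, where $w\in U_v$ and $c\in K^v$.  Then
$$(\partial h+h\partial)(1\otimes c) = (\partial u)(1\otimes c)\qquad\text{and}\qquad(\partial h+h\partial)(w\otimes c) = (\partial w)\,u\otimes c.$$
Multiplication by $\partial u$ is therefore homotopic to the map that kills $1\otimes c$ and sends $w\otimes c$ to $s(u,w)\otimes c$.
\end{proof}

\subsection{Hyperplane sections}
Suppose that $k$ is local with infinite residue field $\kappa$, and that $L\neq 0$.  We call $\ell\in L$ {\bf transverse} if it has nonzero image in
$(L/L_S)\otimes\kappa$ for every $S\subset V$ with $L_S\neq L$.  The case $S=\emptyset$ shows that a transverse element belongs to a basis of $L$.
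For every $S$, the module $L/(L_S+k\ell)$ is free (possibly zero), so the maps $U_v\to L/k\ell$ form an arrangement.  Its complex is $K/\ell K$.
By Lemma \ref{avoid}, there is a transverse element that is filter-regular on any given finite list of finitely generated graded modules.

\begin{lemma}\label{section}
Suppose that $H_{i-1}(K)$ is $(2i-2)$-regular, and that $\ell$ is transverse and filter-regular on $H_{i-1}(K)$.  Then the natural map
$$H_i(K)/\ell H_i(K)\to H_i(K/\ell K)$$
is injective, and it is bijective in weights $n\geq 2i$.
\end{lemma}

\begin{proof}
Multiplication by $\ell$ gives an exact sequence of complexes $0\to K(-1)\to K\to K/\ell K\to 0$.  The long exact sequence shows that our map is
injective, and that its cokernel in weight $n$ is the kernel of $\ell$ on $H_{i-1}(K)_{n-1}$.  This kernel is contained in
$H^0_\fm\big(H_{i-1}(K)\big)_{n-1}$, which is zero when $n-1>2i-2$.
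\end{proof}

\subsection{The regularity bound}
In the range where we want local cohomology to vanish, we will show that multiplication by a suitable linear form is both zero and surjective.

\begin{proof}[Proof of Theorem \ref{algebra}]
We treat all arrangements and all $a\in k$ together, by induction on $i$ and, for fixed $i$, by induction on the rank of $L$.
There is nothing to prove when $i<0$.  If $L=0$, then $H_i(K)$ is $\fm$-torsion and concentrated in weight $i\leq 2i$, so the theorem holds.
By Remark \ref{span}, we may now assume that $L=L_V\neq 0$.  Put $M:=H_i(K)$ and $P:=aM$.

Let $v\in V$ and $u\in U_v$.  By Lemma \ref{factor}, multiplication by $\partial u$ on $P$ factors through $U_v\otimes aH_{i-1}(K^v)(-1)$.
The induced map from $H^j_\fm(P)_n$ to $H^j_\fm(P)_{n+1}$ therefore factors through
$$U_v\otimes H^j_\fm\big(aH_{i-1}(K^v)\big)_{n-1}.$$
By induction on $i$, this group is zero when $n-1+j>2i-2$.  Since the elements $\partial u$ span $L$, we conclude that
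\begin{equation}\label{zero}
L\cdot H^j_\fm(P)_n = 0\qquad\text{whenever $n+j\geq 2i$.}
\end{equation}
This holds for every $a$, and in particular for $P=M$.

Choose a transverse element $\ell$ that is filter-regular on $H_{i-1}(K)$, $M$, $P$, and $M/P$, and put $M':=H_i(K/\ell K)$.
By induction on the rank, $M'$ and $aM'$ are $2i$-regular.  By induction on $i$, Lemma \ref{section} applies, so $M/\ell M$ is a submodule of $M'$
that agrees with $M'$ in weights at least $2i$.

We first treat $H^0_\fm$.  Let $z\in H^0_\fm(M)_n$ with $n>2i$.  Its image in $M'$ lies in $H^0_\fm(M')_n=0$, so $z=\ell y$ for some $y\in M_{n-1}$.
Filter-regularity forces $y\in H^0_\fm(M)$, and then \eqref{zero} gives $z=0$.  Thus $H^0_\fm(M)_n=0$, and the same is true of its
submodule $H^0_\fm(P)_n$.

Now suppose that $j\geq 1$ and $n+j>2i$.  Let $Q:=a(M/\ell M)\subset aM'$.  The quotient $aM'/Q$ vanishes in weights at least $2i$, and in
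particular it is $\fm$-torsion.  Consider the exact sequence
$$H^{j-1}_\fm(aM'/Q)_n\to H^j_\fm(Q)_n\to H^j_\fm(aM')_n.$$
The last term is zero by regularity.  The first is zero if $j\geq 2$ because the module is $\fm$-torsion, and if $j=1$ because $n\geq 2i$.
Hence $H^j_\fm(Q)_n=0$.

By the snake lemma, the kernel of the surjection $P/\ell P\to Q$ is a quotient of the kernel of $\ell$ on $(M/P)(-1)$, so it is $\fm$-torsion.
The kernel of the surjection $P(-1)\to\ell P$ is also $\fm$-torsion.  Since $j\geq 1$, the sequence $0\to\ell P\to P\to P/\ell P\to 0$
yields an exact sequence
$$H^j_\fm(P)_{n-1}\overset{\ell}{\longrightarrow}H^j_\fm(P)_n\longrightarrow H^j_\fm(Q)_n=0.$$
The first map is zero by \eqref{zero}, so $H^j_\fm(P)_n=0$.
\end{proof}

\subsection{Generators of top weight}
Let $J_i(K)\subset H_i(K)_{2i}$ be the $k$-span of the classes of products of $i$ star cycles, taken from $i$ distinct factors $K_v$.

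\begin{proposition}\label{top}
For the complex $K$ of any arrangement, $H_i(K)_{2i} = L\cdot H_i(K)_{2i-1}+J_i(K)$.
\end{proposition}

\begin{proof}
We use the same double induction.  For $i=0$, both sides are spanned by the class of 1.  For $i>0$ and $L=0$, both sides vanish.
By Remark \ref{span}, we may assume that $i>0$ and $L=L_V\neq 0$.

Write $M:=H_i(K)$ and $D:=L\cdot M_{2i-1}+J_i(K)$.
Choose a transverse element $\ell$ that is filter-regular on $H_{i-1}(K)$ and on each $H_{i-2}(K^v)$, and put $M':=H_i(K/\ell K)$.
The kernel of $M_{2i}\to M'_{2i}$ is $\ell M_{2i-1}$, which lies in $D$.  It is therefore enough to show that $D$ maps onto $M'_{2i}$.

By induction on the rank, $M'_{2i}$ is spanned by $J_i(K/\ell K)$ and the elements $(\partial u)y$ with $v\in V$, $u\in U_v$, and $y\in M'_{2i-1}$.
The submodule $J_i(K/\ell K)$ is the image of $J_i(K)$.  By Lemma \ref{factor}, the element $(\partial u)y$ is a sum of terms
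$\sigma_u(w\otimes c')$ with $w\in U_v$ and $c'\in H_{i-1}(K^v/\ell K^v)_{2i-2}$.  By Theorem \ref{algebra}, we may apply Lemma \ref{section} to $K^v$ in degree $i-1$,
so $c'$ lifts to a class $c\in H_{i-1}(K^v)_{2i-2}$.  By induction on $i$,
$$c\in L\cdot H_{i-1}(K^v)_{2i-3}+J_{i-1}(K^v).$$
It follows that $\sigma_u(w\otimes c)$ lies in $D$, and this element maps to $\sigma_u(w\otimes c')$.
\end{proof}

\section{Homology of configuration spaces}
In this section we return to graphs, deduce the results stated in the introduction, and show that the range is optimal.

\subsection{The arrangement of a graph}
Let $V$ be the vertex set of $G$.  For $v\in V$, let $U_v$ be the module of $k$-linear combinations of half-edges at $v$ whose
coefficients sum to zero.  Define $\partial:U_v\to L_G$ by sending each half-edge to its edge.  For $S\subset V$, the quotient $L_G/L_S$ is obtained
by identifying any two edges that meet at a vertex of $S$.  It is thus free on the set of components of the space $G\smallsetminus(V\smallsetminus S)$,
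and we have an arrangement.  Its complex $K(G)$ is the {\bf reduced \'Swi\k{a}tkowski complex} of $G$.

\begin{theorem}\label{model}{\em \cite[Theorem 4.5 and Proposition 4.9]{ADK19}, \cite[Section 2]{ADK20}}
There is an isomorphism of graded $A_G$-modules $H_i\big(\UConf_\star(G);k\big)\cong H_i\big(K(G)\big)$.
Up to sign, the star class of three half-edges $h_1,h_2,h_3$ at a vertex, with edges $e_1,e_2,e_3$, is represented by
$$e_1(h_2-h_3)+e_2(h_3-h_1)+e_3(h_1-h_2),$$
and star tori are represented by tensor products of such cycles at distinct vertices.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{tori}]
Theorem \ref{main} follows from Theorem \ref{model}, Theorem \ref{algebra} with $a=1$, and Lemma \ref{tor}.

The cycle displayed in Theorem \ref{model} is $s(h_1-h_3,h_2-h_3)$.  If we fix $h_3$, the differences $h-h_3$ with $h\neq h_3$ form a basis of $U_v$.
Since $s$ is bilinear and alternating, $J_i\big(K(G)\big)$ is spanned by star tori.
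Theorem \ref{tori} now follows from Theorem \ref{main} and Proposition \ref{top}.
\end{proof}

\subsection{Growth and torsion}
Let $\oL_G\subset L_G$ be the span of the differences of edges.  If $x$ is any edge, then $L_G=\oL_G\oplus kx$.
The maps $\partial$ take values in $\oL_G$ and define an arrangement there, whose complex we denote by $\oK(G)$.
Writing $M:=H_i\big(K(G)\big)$ and $\oM:=H_i\big(\oK(G)\big)$, we have $K(G)=\oK(G)[x]$, and hence
\begin{equation}\label{split}
M=\oM[x]\qquad\text{and}\qquad M_n\cong\bigoplus_{m\leq n}\oM_m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{numerical}]
Suppose that $N$ is a $2i$-regular module over a polynomial ring over a field.  By \eqref{GS}, $\dim N_m$ is polynomial in $m$ for $m\geq 2i+1$, so
$\sum_{m\leq n}\dim N_m$ is polynomial in $n$ for $n\geq 2i$.  Taking $N=\oM$ and using \eqref{split}, we obtain (1).

Now let $k=\Z$, let $p$ be a prime, and let $b\geq 1$.  By Theorem \ref{algebra}, both $p^{b-1}\oM$ and $p^b\oM$ are $2i$-regular.
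The long exact sequence in local cohomology shows that their quotient is $2i$-regular as well, and it is a module over a polynomial ring over $\F_p$.
Therefore
$$f_b(n):=\dim_{\F_p}\big(p^{b-1}M_n/p^bM_n\big)$$
is polynomial in $n$ for $n\geq 2i$.  This number is the rank of $M_n$ plus the number of summands $\Z/p^c\Z$ with $c\geq b$.
The number of summands $\Z/p^b\Z$ is thus $f_b(n)-f_{b+1}(n)$, which proves (2).

Finally, let $T\subset M$ be the subgroup of elements of finite order.  It is a finitely generated $A_G$-module, so it is killed by
some positive integer $a$, and multiplication by $a$ gives an exact sequence $0\to T\to M\to aM\to 0$.  In the resulting exact sequence
$$\Tor_1^{A_G}(aM,\Z)_n\to\Tor_0^{A_G}(T,\Z)_n\to\Tor_0^{A_G}(M,\Z)_n,$$
the outer terms vanish for $n>2i+1$ by Theorem \ref{algebra} and Lemma \ref{tor}.  Hence $T$ is generated in weights at most $2i+1$.
By \eqref{split}, multiplication by $x$ embeds $T_n$ in $T_{n+1}$ for every $n$.  The exponent of $T_{2i+1}$ therefore kills all of $T$,
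and it divides the exponent of $T_n$ when $n\geq 2i+1$.  This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
Every star torus is, up to sign, the image of one fixed class on the disjoint union of $i$ tripods, so (1) follows from Theorem \ref{tori}.
Part (2) follows from Theorem \ref{numerical}(3).  For (3), \cite[Theorem 1.2]{PR} provides, for each $n$, finitely many classes whose pullbacks along
contractions span $H_i\big(\UConf_n(G);\Z\big)$ for every $G$ of genus $g$.  By Theorem \ref{main}, the union of these sets over $n\leq 2i$ suffices.
By Theorem \ref{numerical}(3), the constant $d_{g,i,2i+1}$ serves for every $n$.
\end{proof}

Lemma \ref{factor} also bounds the degrees of the polynomials that count torsion summands.
Let $c_j(G)$ be the largest number of components that can be obtained by removing at most $j$ vertices from the space $G$.

\begin{proposition}\label{degree}
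For $i\geq 1$, the polynomials in Theorem \ref{numerical}(2) have degree less than $c_{i-1}(G)$.
\end{proposition}

\begin{proof}
Let $k=\Z$.  For $S\subset V$, let $T(S,j)$ be the $A_G$-module of elements of finite order in $H_j\big(\bigotimes_{v\in S}K_v\big)$.
Let $\fp$ be a prime in the support of $T:=T(V,i)$, and let $W$ be the set of vertices $v$ with $\partial U_v\not\subset\fp$.

If $v\in S\cap W$, then Lemma \ref{factor} factors an automorphism of $T(S,j)_\fp$ through $U_v\otimes T(S\smallsetminus v,j-1)_\fp$.
Removing the elements of $W$ one at a time, we find that $T(V\smallsetminus W,i-|W|)\neq 0$.  The homology in degree 0 is a polynomial ring over $\Z$,
so $|W|\leq i-1$.  The prime $\fp$ contains $L_{V\smallsetminus W}$, and the rank of $L_G/L_{V\smallsetminus W}$ is at most $c_{i-1}(G)$.

For each prime number $p$, the module $T/pT$ therefore has Krull dimension at most $c_{i-1}(G)$.  Its Hilbert function counts the $p$-primary summands of
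$H_i\big(\UConf_n(G);\Z\big)$, and the result follows.
\end{proof}

\begin{example}
If no vertex disconnects $G$, then $c_1(G)=1$.  Theorem \ref{numerical} and Proposition \ref{degree} then show that the torsion subgroup of
$H_2\big(\UConf_n(G);\Z\big)$ is the same for all $n\geq 4$.
\end{example}

\subsection{Sharpness}
Suppose that $G_1$ and $G_2$ each have a chosen edge ending in a leaf.  We {\bf splice} them by deleting the two leaf vertices and merging the
two edges into a single edge $x$.  Call the result $G$.  The differences $e-x$ give a decomposition $\oL_G=\oL_{G_1}\oplus\oL_{G_2}$.
Since $U_v=0$ when $v$ is a leaf, we obtain
\begin{equation}\label{splice}
\oK(G)\cong\oK(G_1)\otimes_k\oK(G_2).
\end{equation}

\begin{proposition}\label{sharp}
Let $k$ be a field and let $i\geq 1$.
\begin{enumerate}
\item There is a graph $G$ for which $H_i\big(\UConf_\star(G);k\big)$ has a minimal generator of weight $n$ if and only if $i\leq n\leq 2i$.
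\item There is a planar graph $G$ for which the polynomial of Theorem \ref{numerical}(1) does not give the dimension of $H_i\big(\UConf_{2i-1}(G);k\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $G$ is obtained by splicing graphs $G_1,\ldots,G_i$ in a chain, then \eqref{splice} and the K\"unneth formula show that
$\bigotimes_{b=1}^i H_1\big(\oK(G_b)\big)$ is a direct summand of the module $\oM=H_i\big(\oK(G)\big)$.

The degree $i$ part of $K(G)$ vanishes in weights less than $i$, so the inequalities in (1) are necessary by Theorem \ref{main}.
For the tripod, $H_1(\oK)$ is free on a star cycle, which has weight 2.  For the graph consisting of a loop with two leaf edges attached at its vertex,
the loop gives a minimal generator of weight 1.  Splicing $n-i$ copies of the first graph with $2i-n$ copies of the second gives a minimal generator of $\oM$,
and hence of $M=\oM[x]$, of weight $n$.

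For (2), let $B$ be the graph obtained by joining two vertices $v$ and $w$ by three edges and attaching two leaf edges at $w$.
Let $s$ be the cycle in $\oK(B)$ that represents the star class at $v$.  Its class is nonzero, since a planar embedding of $B$ takes it to a generator of
$H_1\big(\UConf_2(\mathbb{R}^2);k\big)\cong k$.  Every edge of $B$ meets $w$, so every element of $\oL_B$ has the form $\partial u$ with $u\in U_w$.
Since $(\partial u)s$ is the boundary of $u\otimes s$, the class of $s$ is killed by $\oL_B$.

Let $G$ be a chain of $i$ copies of $B$.  The product of the $i$ copies of $s$ is a nonzero element of $H^0_\fm(\oM)_{2i}$.
The higher local cohomology of $\oM$ vanishes in weight $2i$ by Theorem \ref{algebra}, so \eqref{GS} gives $\dim\oM_{2i}>p_{\oM}(2i)$.
By \eqref{split}, we have $p_M(n)-p_M(n-1)=p_{\oM}(n)$ as polynomials, and therefore
$$\dim M_{2i-1}=\dim M_{2i}-\dim\oM_{2i}<p_M(2i)-p_{\oM}(2i)=p_M(2i-1).\qedhere$$
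\end{proof}

\begin{example}
The second Betti numbers of $\UConf_n(K_{3,3})$ for $n=3,4,5,6$ are $8,19,28,37$ \cite{MS}.
The polynomial $9n-17$ gives the last three of these but not the first, so the range $n\geq 2i$ is attained by this graph as well.
\end{example}

\begin{remark}
We do not know whether the number $2i+1$ in Theorem \ref{numerical}(3) can be lowered to $2i$.  It can when $i=1$, by the calculation of Ko and Park \cite{KP}.
\end{remark}

\end{document}
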